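\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bigeodesics at exceptional times]{Bigeodesics at exceptional times in dynamical first passage percolation in general dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first passage percolation (FPP) on $\mathbb{Z}^d$ in which every passage time is resampled at rate one. Alexander proved, assuming a fluctuation exponent $\chi>0$ and a uniformly curved limit shape, that at a fixed time there are no bigeodesics. For bounded log-concave passage times, assuming such an exponent and a weaker curvature condition, we prove that bigeodesics do exist at a dense set of random times whenever $\chi<1/(d+1)$. This set has Hausdorff dimension at least $(1-(d+1)\chi)/(1-2\chi)$. The threshold $1/(d+1)$ is the value of $\chi$ once proposed by Kim and Kosterlitz. The predicted planar exponent $1/3$ lies exactly at the threshold, while simulations in dimensions $3$, $4$ and $5$ give exponents below it. The proof uses neither planarity nor integrability.
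\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results.}\label{intro}

We study doubly infinite geodesics for first passage percolation (FPP) on $\ZZ^d$, $d\geq2$, in an environment which changes with time. The bonds $e$ of $\ZZ^d$ carry iid passage times $\tau_e$. The time $T(\Gamma)$ of a path is the sum of $\tau_e$ over its bonds, $T(x,y)$ is the least time of a path from $x$ to $y$, and a minimizing path is a \emph{geodesic}. A \emph{bigeodesic} is a doubly infinite path whose finite segments are all geodesics.

In \emph{dynamical} FPP each bond has an independent Poisson clock of rate one, and its passage time is replaced by a fresh sample when the clock rings. This defines a stationary process $(\tau^t)_{t\in\RR}$. Our subject is the set
\[
 \mT=\{t\in\RR:\text{ there is a bigeodesic in }\tau^t\}.
\]

A fixed time is expected not to belong to $\mT$, a.s. This has been proved
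\begin{itemize}
\item[(i)] for nontrivial bigeodesics in planar last passage percolation (LPP) with exponential weights (\cite{BHS}, \cite{BBS});
\item[(ii)] for planar FPP with continuous passage times, under a moment condition \cite{OAI};
\item[(iii)] for FPP in every dimension, by Alexander \cite{Al23}, assuming a well-defined fluctuation exponent $\chi>0$ and uniform curvature of the limit shape.
\end{itemize}
When it holds, $\mT$ is Lebesgue null. It need not be empty. Critical site percolation on the triangular lattice, for example, has infinite clusters at exceptional times (\cite{SS}, \cite{GPS}; the model goes back to \cite{HPS}).

Bhatia (\cite{Bh25}, Question 1) asked whether dynamical FPP has exceptional times with bigeodesics, and what their Hausdorff dimension is. He posed the question in the plane and studied it for integrable LPP. There, with probability at least $c/\log n$, the origin lies in the middle of a geodesic of length $n$ at some time in $[0,1]$ \cite{Bh25}. In Brownian LPP the exceptional set has dimension zero \cite{Bh26}. We know of no earlier result, conditional or not, which produces bigeodesics at exceptional times, and of none about $\mT$ for $d\geq3$.

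We show that the plane is a borderline case, and that bigeodesics do appear once $\chi$ is below a threshold depending on $d$. As in \cite{Al23}, our hypotheses include properties of the model which are believed but unproved. Let $g(x)=\lim_n ET(0,nx)/n$ be the norm whose unit ball is the limit shape, and let $|\cdot|$ be the Euclidean norm.

\medskip
\noindent{\bf A1. Passage times.} $\tau_e$ has a log-concave density with support $[a,b]$, where $0<a<b<\infty$.

\medskip
\noindent{\bf A2. Fluctuation exponent.} There is $\chi\in(0,\frac12)$ such that for every $\ep>0$ there is $C$ for which, for all $0\neq x\in\ZZ^d$ and $u>0$,
\[
 P\Big(|T(0,x)-ET(0,x)|\geq u|x|^{\chi+\ep}\Big)\leq Ce^{-u},\qquad \var T(0,x)\geq C^{-1}|x|^{2\chi-\ep}.
\]

\noindent{\bf A3. Curvature on a set of positive measure.} For each $\theta$ in some subset of $S^{d-1}$ of positive measure, there are $p_\theta\in\RR^d$ and $0<c<C<\infty$ such that
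\[
 c|y|^2\leq g(\theta+y)-p_\theta\cdot(\theta+y)\leq C|y|^2\quad\text{for all small }y\perp\theta.
\]

The uniform law on $[1,2]$ satisfies A1. A2 is the exponent hypothesis of \cite{Al23}, stated for all directions, which is the form in which that paper uses it; see also \cite{C13}. A3 is weaker than even the local curvature hypothesis of \cite{Al23}. By Alexandrov's theorem, it says only that the Gaussian curvature of the limit shape does not vanish almost everywhere.

Our main result is as follows.

\begin{theorem}\label{main}
Suppose A1, A2, A3 hold and $\chi<1/(d+1)$. Then with probability $1$, for every interval $I$ of positive length,
\begin{equation}\label{dimbd}
 \dim_H(\mT\cap I)\geq\frac{1-(d+1)\chi}{1-2\chi}>0.
\end{equation}
In particular, bigeodesics exist at a dense uncountable set of times.
\end{theorem}

The number $1/(d+1)$ is the value which Kim and Kosterlitz \cite{KK} conjectured for $\chi$. It is the predicted value for $d=2$. For $d\geq3$, later simulations of growth models in the same conjectured universality class give smaller values. Those papers report the roughness exponent $2\chi/(1+\chi)$, and converting gives the following.
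\[
\begin{array}{c|c|c|c}
 d&\text{simulated }\chi&1/(d+1)&\text{right side of \eqref{dimbd}}\\ \hline
 3&0.240\ \text{\cite{PP15}}&0.250&0.08\\
 4&0.186\ \text{\cite{MPP}}&0.200&0.11\\
 5&0.145\ \text{\cite{PP13}}&0.167&0.18
\end{array}
\]
So if the accepted scaling picture is right, FPP on $\ZZ^3$ has no bigeodesic at a typical time, yet has bigeodesics at some time in every interval.

Let $\mT_n$ be the set of times at which $0$ is the middle site of some geodesic with $2n$ bonds. The proof gives a bound for every value of $\chi$.

\begin{theorem}\label{finite}
Suppose A1, A2, A3 hold. If $\chi<1/(d+1)$ then $\inf_nP(\mT_n\cap[0,1]\neq\emptyset)>0$. Otherwise
\[
 P(\mT_n\cap[0,1]\neq\emptyset)\geq n^{1-(d+1)\chi-o(1)}.
\]
\end{theorem}

For $d=2$ and $\chi=1/3$ the bound is $n^{-o(1)}$, an FPP counterpart of the result of \cite{Bh25}.

\begin{remark}
Both theorems are conditional. We do not verify A2, A3 or $\chi<1/(d+1)$ for any law, and the evidence for the last inequality is numerical. We expect equality in \eqref{dimbd}, but we prove only the lower bound.
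\end{remark}

Appendix \ref{notation} lists the notation.

\section{Outline of the paper and proof sketches}\label{outl}

Put $\xi=(1+\chi)/2$. Geodesics of length $\ell$ wander by $\ell^\xi$. Those in one direction should therefore cover a fraction $\ell^{-(d-1)\xi}$ of space, and there are $\ell^{(d-1)(1-\xi)}$ distinguishable directions. So at a fixed time the origin should lie on such a geodesic with probability about $\ell^{-(d-1)\chi}$. This is also the exponent in the combined crossing density bound of \cite{Al23}. Under the dynamics these geodesics are renewed after a time $\ell^{2\chi-1}$ (\cite{C14}, \cite{GH}, \cite{ADS}). A unit of time thus offers $\ell^{1-2\chi}$ attempts, and the expected number of successes is $\ell^{1-(d+1)\chi}$.

We turn this count into a second moment argument, averaging over time, direction and starting point. That scheme, and the bounding of overlaps through covariances, come from \cite{Bh25}. Two new difficulties arise.

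First, A2 has subpolynomial errors, while the second moment for geodesics of length $n$ must be bounded uniformly in $n$. For two directions which separate on scale $\ell$, we may lose a small power of $\ell$ but nothing depending on $n$.

Second, for $d\geq3$ geodesics in different directions usually miss each other. We must show that the shared environment does not lead them to the same places much more often than independence would.

We handle both by counting only \emph{good} bonds of a geodesic. Around a good bond, on every scale $r$, the geodesic is straight and every detour of length about $r$ costs nearly $r^\chi$. Then the geodesic usually keeps its route near that bond when everything outside a thin cone around its direction is resampled. The reason is that a competitor on scale $r$ is outside the cone for a length much smaller than $r$, so it gains much less than $r^\chi$. Cones for different directions are disjoint, and this gives the independence we need.

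Section \ref{geom} collects preliminary estimates. Section \ref{ties} shows that cheap detours are rare. There we condition on the geodesic and apply the FKG inequality to the other bonds, as in \cite{Al23}. This shows that all detours are expensive with a small but controlled probability, and log-concavity then shows that they are moderately expensive with probability near $1$. Section \ref{goodsec} proves that good bonds are plentiful, section \ref{two} bounds the second moment, and section \ref{final} proves the theorems.

\section{Geometry and regular passage times}\label{geom}

\subsection{Some definitions}
We assume A1--A3 from now on. Let $B(x,r)$ be the closed Euclidean ball, $L_\theta=\RR\theta$ and $L_\theta^+=[0,\infty)\theta$. A \emph{dyadic} number is a positive integer power of $2$. With $K=\sqrt d\,b/a$, every geodesic $(x_0,\dots,x_N)$ satisfies
\begin{equation}\label{lip}
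 |j-i|/K\leq|x_j-x_i|\leq|j-i|.
\end{equation}
So a geodesic between sites of $B(x,r)$ stays in $B(x,2Kr)$.

For $\theta$ as in A3 define
\[
 \varphi_\theta(x)=g(x)-p_\theta\cdot x,\qquad T_\theta(u,v)=T(u,v)-p_\theta\cdot(v-u).
\]
$T_\theta$ obeys the triangle inequality and is additive along geodesics. The function $\varphi_\theta$ is convex and positively homogeneous. By A3 it vanishes on $L_\theta^+$ and is positive at the other points near $\theta$, so by convexity it is positive everywhere off $L_\theta^+$. Hence there are $\kappa>0$ and a compact set $\Theta\subset S^{d-1}$ of positive measure such that
\begin{equation}\label{curv}
 \kappa\,\frac{\dist(x,L_\theta^+)^2}{|x|}\leq\varphi_\theta(x)\leq\frac1\kappa\,\frac{\dist(x,L_\theta^+)^2}{|x|}
 \quad\text{for all }\theta\in\Theta,\ x\neq0.
\end{equation}
Since $ET(0,x)\geq g(x)$, we have $ET_\theta(u,v)\geq0$.

Fix $\eta\in(0,\frac1{10})$, and set
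\begin{equation}\label{params}
 \zeta=\frac{\chi\eta}{4},\qquad M=2d\Big(7+\frac4\chi\Big),\qquad\ep=\frac{\zeta}{2M}.
\end{equation}
Constants may depend on $d$, the law of $\tau_e$, $\kappa$ and $\eta$. They never depend on $\theta\in\Theta$, on a length scale, or on time. The constants $C_1,C_2$ keep their values, while $c,C$ may change.

\subsection{Regular balls and confinement}
By Alexander's approximation theorem (\cite{Al97}, in the form of \cite{Al23}, Proposition 3.1), the exponential bound in A2 gives, for every $\ep'>0$,
\begin{equation}\label{approx}
 g(x)\leq ET(0,x)\leq g(x)+C(\ep')|x|^{\chi+\ep'},\quad x\in\ZZ^d.
\end{equation}
Call $(x,r)$ \emph{regular} if
\[
 |T(u,v)-g(v-u)|\leq r^{\chi+\ep}\quad\text{for all sites }u,v\in B(x,r).
\]
Call it \emph{lower regular} if $T(u,v)\geq g(v-u)-r^{\chi+\ep}$ for all such $u,v$; this is an increasing event. Both events depend only on bonds in $B(x,2Kr)$. By A2, \eqref{approx} and a union bound,
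\begin{equation}\label{irreg}
 P\big((x,r)\text{ is not regular}\big)\leq C\exp(-r^{\ep/3}).
\end{equation}
Write $r^*$ for the least dyadic number which is at least $2Kr$.

\begin{lemma}\label{confine}
There exists $C_1$ as follows. Suppose $r\geq1$, $(x,r^*)$ is lower regular, $u,v\in B(x,r)$ and $T_\theta(u,v)\leq2r^{\chi+2\ep}$. Then every site $w$ of a geodesic from $u$ to $v$ satisfies $\dist(w-u,L_\theta^+)\leq C_1r^{\xi+\ep}$.
\end{lemma}

\begin{proof}
We have $w\in B(x,r^*)$, so $T_\theta(w,v)\geq-(r^*)^{\chi+\ep}$. Therefore
\[
 \varphi_\theta(w-u)\leq T_\theta(u,w)+(r^*)^{\chi+\ep}\leq T_\theta(u,v)+2(r^*)^{\chi+\ep}\leq Cr^{\chi+2\ep}.
\]
Now use \eqref{curv} and $|w-u|\leq2Kr$.
\end{proof}

\subsection{Rare sites along a path}
We need a standard greedy lattice animal bound (cf.~\cite{Ma}).

\begin{lemma}\label{animal}
Suppose each site $x$ is marked with probability at most $q$, by a rule depending only on bonds in $B(x,\rho)$, where $\rho\geq1$. Then the largest number of marked sites on a self-avoiding path of at most $N$ bonds from a given site has mean at most $C\rho^dq^{1/d}N$, for all $N\geq1$.
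\end{lemma}

\begin{proof}
Split $\ZZ^d$ into $\lceil3\rho\rceil^d$ residue classes, within each of which the marks are independent. If a path visits $j\leq N+1$ marked sites of one class, the successive increments form a point of $\ZZ^{dj}$ with $\ell^1$ norm at most $N$. There are at most $(CN/j)^{dj}$ such points. So with $\lambda=CNq^{1/d}$, this event has probability at most $\min(1,(\lambda/j)^{dj})\leq\min(1,(\lambda/j)^2)$. The sum over $j\geq1$ is at most $3\lambda$.
\end{proof}

\section{Near ties}\label{ties}

We first bound from below the probability that a whole tube is slow. Barriers of this kind were used for planar LPP in \cite{BSS}. Let $U_\theta(x,r)$ be the set of sites of $B(x,r)$ within distance $C_1r^{\xi+\ep}$ of $x+L_\theta$.

\begin{lemma}\label{barrier}
For all large $r$, all $\theta\in\Theta$ and all sites $x$, with probability at least $\exp(-r^{M\ep})$ we have
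\[
 T_\theta(u,v)>2r^{\chi+2\ep}\quad\text{for all }u,v\in U_\theta(x,r)\text{ with }|u-v|\geq\frac r{4K}.
\]
\end{lemma}

\begin{proof}
Take $x=0$, and put $s=r^{1-6\ep}$ and $s_1=r^{1-(6+4/\chi)\ep}$. Then
\begin{equation}\label{scales}
 s_1^{\chi+\ep}\leq r^{-2\ep}s^{\chi-\ep},\qquad\frac rs\,s^{\chi-\ep}\geq r^{\chi+(5-6\chi)\ep},
\end{equation}
and $5-6\chi>2$.

Let $Y=T(u,v)-ET(u,v)$, where $s/2\leq|u-v|\leq2s$. By A2, $EY^2\geq cs^{2\chi-\ep/4}$ and $EY^4\leq Cs^{4\chi+\ep/2}$. H\"older's inequality gives
\[
 2EY_+=E|Y|\geq(EY^2)^{3/2}(EY^4)^{-1/2}\geq cs^{\chi-5\ep/8}.
\]
The Paley--Zygmund inequality, applied to $Y_+$, then gives for large $r$
\begin{equation}\label{slow}
 P(Y\geq2s^{\chi-\ep})\geq cs^{-3\ep/2}.
\end{equation}

Let $V$ be the set of sites of $B(0,2Kr)$ within $2C_1r^{\xi+\ep}$ of $L_\theta$. For each integer $j$, partition $\{w\in V:js\leq w\cdot\theta<js+1\}$ into at most $C(r^{\xi+\ep}/s_1^\xi)^{d-1}$ sets of diameter at most $s_1^\xi$. Call these the \emph{gates} of level $j$. For gates $G,G'$ of levels $j,j+1$, define the increasing event
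\[
 F(G,G'):\quad T_\theta(w,w')\geq s^{\chi-\ep}\ \text{ for all }w\in G,\ w'\in G'.
\]

Fix $w_0\in G$ and $w_0'\in G'$. Let $u^-$ and $v^+$ be sites nearest to $w_0-s_1\theta$ and $w_0'+s_1\theta$, so $s/2\leq|v^+-u^-|\leq2s$. By \eqref{curv}, $\varphi_\theta(w-u^-)$ and $\varphi_\theta(v^+-w')$ are at most $Cs_1^{2\xi-1}=Cs_1^\chi$ for all $w\in G$, $w'\in G'$. If $(u^-,2s_1)$ and $(v^+,2s_1)$ are regular, it follows that
\[
 T_\theta(w,w')\geq T_\theta(u^-,v^+)-Cs_1^{\chi+\ep}.
\]
Since $ET_\theta(u^-,v^+)\geq0$, \eqref{irreg}, \eqref{scales} and \eqref{slow} show that $P(F(G,G'))\geq1/r$ for large $r$.

There are at most $Cr^{(M-8)\ep}$ pairs $(G,G')$. By the FKG inequality, with probability at least $\exp(-r^{M\ep})$ all the events $F(G,G')$ occur and $(0,r^*)$ is lower regular.

Suppose that on this event some $u,v$ as in the statement have $T_\theta(u,v)\leq2r^{\chi+2\ep}$. By Lemma \ref{confine}, a geodesic from $u$ to $v$ lies in $V$, and $(v-u)\cdot\theta\geq r/5K$. For each $j$ with $u\cdot\theta<js\leq v\cdot\theta$, its first site $w$ with $w\cdot\theta\geq js$ lies in a gate of level $j$. Cut the geodesic at these sites, and use lower regularity for the two end pieces. This gives
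\[
 T_\theta(u,v)\geq\frac r{6Ks}\,s^{\chi-\ep}-2(r^*)^{\chi+\ep}.
\]
By \eqref{scales} the right side exceeds $2r^{\chi+2\ep}$ for large $r$, a contradiction.
\end{proof}

For a path $\Gamma$, let $T^\Gamma(u,v)\in[0,\infty]$ be the least time of a path from $u$ to $v$ which uses no bond of $\Gamma$. For a geodesic $\Gamma=(x_0,\dots,x_N)$, an index $k$ and a scale $r$, consider the following three properties. In each, $i$ and $j$ range over $[k-r,k+r]\cap[0,N]$.
\begin{align}
 T_\theta(x_i,x_j)&\leq r^{\chi+2\ep}&&\text{for all }i\leq j;\label{fast}\\
 \dist(x_i-x_k,L_\theta)&\leq C_1r^{\xi+\ep}&&\text{for all }i;\label{straight}\\
 T^\Gamma(x_i,x_j)&\geq T(x_i,x_j)+r^{\chi-\zeta}&&\text{whenever }j-i\geq r/4.\label{notie}
\end{align}
The first two are determined by $\Gamma$ and the passage times of its bonds.

\begin{proposition}\label{wegner}
Let $r$ be large and $\theta\in\Theta$. Condition on the geodesic $\Gamma$ between two fixed sites and on the passage times of its bonds. If \eqref{fast} and \eqref{straight} hold for $(k,r)$, then \eqref{notie} fails with conditional probability at most $r^{-\zeta/2}$.
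\end{proposition}

\begin{proof}
Geodesics are a.s.~unique. So under the conditioning, the passage times off $\Gamma$ have their product law $P'$, conditioned on the event $F$ that $\Gamma$ is a geodesic. This event is increasing and convex in those passage times, being an intersection of halfspaces. Let
\[
 Z=\min_{i,j}\Big(T^\Gamma(x_i,x_j)-T\big((x_i,\dots,x_j)\big)\Big),
\]
the minimum being over the pairs in \eqref{notie}. As a minimum of increasing affine functions, $Z$ is increasing and concave. Also $Z\geq0$ on $F$.

Put $S=r^{\chi+2\ep}$, and for $0\leq u\leq S$ let $\psi(u)=P'(Z\geq u\mid F)$. Since $a>0$, only finitely many bonds are involved. Pr\'ekopa's theorem \cite{Pr} states that marginals of log-concave functions are log-concave. The event $F\cap\{Z\geq u\}$ is jointly convex in $u$ and the passage times, so A1 implies that $\psi$ is log-concave. As $\psi(0)=1$,
\begin{equation}\label{interp}
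 \psi(u)\geq\psi(S)^{u/S}.
\end{equation}

By the FKG inequality, $\psi(S)\geq P'(Z\geq S)$. To bound this, complete a sample of $P'$ with fresh passage times on $\Gamma$. The passage time between two sites in the resulting iid configuration is at most $T^\Gamma$. By \eqref{lip} and \eqref{straight}, the pairs $(x_i,x_j)$ defining $Z$ are among those covered by Lemma \ref{barrier} with $x=x_k$. On the event of that lemma, \eqref{fast} gives $Z\geq S$. Hence $\psi(S)\geq\exp(-r^{M\ep})$, and \eqref{interp} yields
\[
 1-\psi(r^{\chi-\zeta})\leq r^{M\ep}\,r^{\chi-\zeta}/S\leq r^{-\zeta/2}.\qedhere
\]
\end{proof}

\section{Good bonds}\label{goodsec}

For dyadic $\ell$ put
\[
 m_\ell=\ell^{1-\eta},\qquad\delta_\ell=\ell^{\xi-1+\eta}.
\]
Then $\delta_\ell$ decreases to $0$ and $m_\ell\delta_\ell=\ell^\xi$. For a site $y$, let $\BB(y,\ell)$ be the set of bonds with both ends in $B(y,3m_\ell)$. Let the \emph{cone} $\KK_\theta(y,\ell)$ be the set of bonds both of whose ends $u$ satisfy
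\[
 |u-y|>3m_\ell,\qquad\dist(u-y,L_\theta)\leq\tfrac14\delta_\ell|u-y|.
\]
It is disjoint from $\BB(y,\ell)$. A unit vector within $\delta_\ell/4$ of $L_\theta$ is at distance less than $\delta_\ell/2$ from $\theta$ or $-\theta$. Therefore
\begin{equation}\label{disjoint}
 \delta_\ell\leq|\theta-\theta'|\leq1\implies\KK_\theta(y,\ell)\cap\KK_{\theta'}(y,\ell)=\emptyset.
\end{equation}

We need a form of regularity which survives resampling. For a set $\FF$ of bonds, $P(\,\cdot\mid\tau_\FF)$ means that the passage times outside $\FF$ are integrated out. Given $\theta$, call $(x,r)$ \emph{sound} in $\tau$ if it is regular and
\begin{equation}\label{sound}
 P\big((x,r)\text{ is not regular}\mid\tau_\FF\big)\leq r^{-2}
\end{equation}
for $\FF=\KK_\theta(y,\ell)$ and for $\FF=\BB(y,\ell)^c$, for all sites $y\in B(x,r)$ and all dyadic $\ell\leq r^2$. Soundness depends only on bonds in $B(x,2Kr)$. By \eqref{irreg} and Markov's inequality it fails with probability at most $C\exp(-r^{\ep/4})$.

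Let $n$ be large and dyadic, and let $v_\theta$ be a site nearest to $n\theta$. Let $\Gamma^{\theta,z}=(x_0,\dots,x_N)$ be the geodesic from $z$ to $z+v_\theta$, with ties broken by a translation invariant rule. Then $n/2\leq N\leq2Kn$. Given $a_0\in(a,b)$ and $r_0$, we call the index $k$ and the bond $\langle x_k,x_{k+1}\rangle$ \emph{good} if
\begin{itemize}
\item[(1)] $N/3\leq k\leq2N/3$, and the bond has passage time at least $a_0$;
\item[(2)] for every dyadic $r\geq r_0$, the pair $(x_k,r)$ is sound and \eqref{fast} holds;
\item[(3)] for every dyadic $r\geq r_0$, \eqref{notie} holds.
\end{itemize}
By Lemma \ref{confine}, condition (2) implies \eqref{straight} for every dyadic $r\geq r_0$.

\begin{proposition}\label{first}
There exist $a_0,r_0$ such that for all large $n$ and all $\theta\in\Theta$, the expected number of good bonds of $\Gamma^{\theta,0}$ is at least $n/10$.
\end{proposition}

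\begin{proof}
We bound the expected number of indices lost to each requirement. By Lemma \ref{animal}, the requirement on the passage time in (1) loses at most $CP(\tau_e<a_0)^{1/d}n$. By the same lemma, soundness on scale $r$ loses at most $Cnr^{-2}$.

For \eqref{fast}, cut the geodesic into consecutive blocks of $r$ bonds, the last possibly shorter. Let $Y_h$ be the value of $T_\theta$ across block $h$. By \eqref{approx},
\[
 E\sum_hY_h=ET_\theta(0,v_\theta)\leq Cn^{\chi+\ep}\leq C\Big(1+\frac nr\Big)r^{\chi+\ep}.
\]
Always $Y_h\geq-Cr$. If the first site $x$ of the block has $(x,r)$ sound, then $Y_h\geq-r^{\chi+\ep}$. Hence
\begin{equation}\label{pospart}
 E\sum_h(Y_h)_+\leq C\Big(1+\frac nr\Big)r^{\chi+\ep}.
\end{equation}

Suppose $(x_k,2r)$ is sound and \eqref{fast} fails for some $i\leq j$. The segment from $x_i$ to $x_j$ lies in at most three consecutive blocks, all within $B(x_k,2r)$. Their values add up to at least $r^{\chi+2\ep}-2(2r)^{\chi+\ep}$. So for large $r$ one of them has $Y_h\geq r^{\chi+2\ep}/4$. Each such block accounts for at most $C\min(r,n)$ indices $k$. By \eqref{pospart} and Markov's inequality, at most $Cnr^{-\ep}$ indices are lost this way on average.

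Finally, by Proposition \ref{wegner}, the expected number of indices which satisfy \eqref{fast} and \eqref{straight} but not \eqref{notie} on scale $r$ is at most $Cnr^{-\zeta/2}$.

These bounds are summable over dyadic $r$. Taking $a_0$ near $a$ and $r_0$ large makes the total loss at most $n/20$. There are at least $n/6-1$ indices in $[N/3,2N/3]$, and the result follows.
\end{proof}

\section{Geodesics in two directions at two times}\label{two}

Fix $a_0,r_0$ from Proposition \ref{first}. In this section $\ell$ is dyadic with $\ell_0\leq\ell\leq n/16$, where $\ell_0$ is a large constant. We write $m=m_\ell$, $\BB=\BB(0,\ell)$ and $\KK_\theta=\KK_\theta(0,\ell)$, and define the cylinders
\[
 Q_\theta(r,w)=\{u\in\ZZ^d:|u\cdot\theta|\leq r,\ \dist(u,L_\theta)\leq w\}.
\]
With $C_2$ a large constant, define the events
\begin{align*}
 G_{\theta,z}:&\ \ \Gamma^{\theta,z}\text{ has a good bond with an end }u\text{ satisfying }|u|\leq2m,\ \dist(u,L_\theta)\leq3\ell^\xi,\\
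 A_{\theta,z}:&\ \ P(G_{\theta,z}\mid\tau_{\BB^c})>0,\\
 H_{\theta,z}:&\ \ \Gamma^{\theta,z}\text{ has at least }\ell/K\text{ sites in }Q_\theta(C_2\ell,C_2\ell^{\xi+\ep}).
\end{align*}

\subsection{Resampling outside a cone}

\begin{lemma}\label{stable}
If $\tau\in A_{\theta,z}$ then $P(H_{\theta,z}\mid\tau_{\KK_\theta})\geq\frac12$.
\end{lemma}

\begin{proof}
Changing $\tau$ on $\BB$ does not affect the claim, so we may assume $\tau\in G_{\theta,z}$. Let $\Gamma=(x_0,\dots,x_N)$ be the geodesic, let $k$ be the good index provided by $G_{\theta,z}$, and put $x=x_k$. Then $|x|\leq3m$ and $\dist(x,L_\theta)\leq4\ell^\xi$.

Let $\hat\tau$ agree with $\tau$ on $\KK_\theta$ and be resampled elsewhere. Denote its passage times and geodesic by $\hat T$ and $\hat\Gamma$. By \eqref{sound}, with probability at least $\frac12$ the pair $(x,r)$ is regular in $\hat\tau$ for all dyadic $r\geq3m$. We show that this forces $\hat\tau\in H_{\theta,z}$. Since these pairs are also regular in $\tau$,
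\begin{equation}\label{compare}
 |\hat T(u,v)-T(u,v)|\leq Cs^{\chi+\ep}\quad\text{for all }s\geq3m\text{ and }u,v\in B(x,s).
\end{equation}

Follow $\hat\Gamma$ from $x_0$ to $x_N$. Let $x_j$ be its first site on $\Gamma$ with index $j>k+\ell$. Let $x_i$ be its last site on $\Gamma$ before that with index $i<k-\ell$. Both exist because $\ell<N/3$. Let $\pi$ be the segment of $\hat\Gamma$ from $x_i$ to $x_j$. Any other site of $\Gamma$ on $\pi$ has index in $[k-\ell,k+\ell]$. Let $r$ be the least dyadic number with $r\geq\max(k-i,j-k)$, and put $\rho=r^{1-\eta/2}$. Then $r>\ell$.

We claim that for $\ell_0$ large and any site $u$,
\begin{equation}\label{incone}
 |u-x|\geq\rho,\ \ \dist(u-x,L_\theta)\leq2C_1r^{\xi+\ep}\implies\text{every bond at }u\text{ is in }\KK_\theta.
\end{equation}
Indeed, let $u'$ be $u$ or a neighbor of $u$. Then $|u'|\geq\rho/2>3m$ and $\dist(u',L_\theta)\leq Cr^{\xi+\ep}$, while $\delta_\ell\rho\geq r^{\xi+\eta/2}$.

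By \eqref{lip}, \eqref{straight} and \eqref{incone}, the bonds at $x_h$ lie in $\KK_\theta$ whenever $K\rho\leq|h-k|\leq r$. Using $\Gamma$ along those stretches and \eqref{compare} in between, we get
\begin{equation}\label{hatT}
 \hat T(x_i,x_j)\leq T(x_i,x_j)+C\rho^{\chi+\ep}.
\end{equation}
With \eqref{fast} this gives $\hat T_\theta(x_i,x_j)\leq2r^{\chi+2\ep}$. By Lemma \ref{confine} and \eqref{straight}, $\pi$ lies within $2C_1r^{\xi+\ep}$ of $x+L_\theta$. It also lies in $B(x,2Kr)$, and by \eqref{lip} it has at least $\ell/K$ sites. If $r\leq4\ell$, this shows $\hat\tau\in H_{\theta,z}$.

It remains to rule out $r\geq8\ell$. One of $k-i$ and $j-k$ exceeds $r/2$. The two cases are symmetric, so suppose $k-i>r/2$. If $\pi$ meets $B(x,\rho)$, replace its segment between the first and last visits with a $\tau$-geodesic; this stays in $B(x,2K\rho)$. Call the resulting walk $\pi'$. By \eqref{incone}, all the bonds retained from $\pi$ lie in $\KK_\theta$. So \eqref{compare} and \eqref{hatT} give
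\[
 T(\pi')\leq T(x_i,x_j)+C\rho^{\chi+\ep}.
\]

Let $x_h$ be the first site of $\Gamma$ which $\pi'$ visits after leaving $x_i$. Either $h=j$, or $|h-k|\leq\max(\ell,2K^2\rho)\leq r/4$. In both cases $i+r/4\leq h\leq k+r$. The part of $\pi'$ up to $x_h$ uses no bond of $\Gamma$, so
\[
 T^\Gamma(x_i,x_h)\leq T(\pi')-T(x_h,x_j)\leq T(x_i,x_h)+C\rho^{\chi+\ep}.
\]
Since $\rho^{\chi+\ep}\leq r^{\chi-2\zeta+\ep}$, this contradicts \eqref{notie} when $\ell_0$ is large.
\end{proof}

The constant $\ell_0$ is now fixed. We shrink $\Theta$, keeping its measure positive, so that its diameter is at most $\delta_{\ell_0}$. For $\theta,\theta'\in\Theta$, let $\ell(\theta,\theta')$ be the least dyadic $\ell\leq n/16$ with $\delta_\ell\leq|\theta-\theta'|$, or $n/16$ if there is none. For $\ell=\ell(\theta,\theta')$ we have
\begin{equation}\label{angle}
 \ell\geq\ell_0,\qquad|\theta-\theta'|\leq2\delta_\ell.
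\end{equation}

\begin{lemma}\label{decouple}
For $\theta,\theta'\in\Theta$, $\ell=\ell(\theta,\theta')$ and all $t$,
\[
 \sum_{z,z'\in\ZZ^d}P\big(\tau^0\in A_{\theta,z},\ \tau^t\in A_{\theta',z'}\big)\leq Cn^2\ell^{2(d-1)(\xi+\ep)}.
\]
\end{lemma}

\begin{proof}
Suppose first that $\delta_\ell\leq|\theta-\theta'|$. By \eqref{disjoint}, $\tau^0$ on $\KK_\theta$ and $\tau^t$ on $\KK_{\theta'}$ are independent. By Lemma \ref{stable}, the summand is then at most $4P(H_{\theta,z})P(H_{\theta',z'})$. Translation invariance gives $\sum_zP(u\in\Gamma^{\theta,z})=E(N+1)\leq Cn$ for every site $u$. So by Markov's inequality,
\[
 \sum_zP(H_{\theta,z})\leq\frac K\ell\,\big|Q_\theta(C_2\ell,C_2\ell^{\xi+\ep})\big|\,Cn\leq Cn\ell^{(d-1)(\xi+\ep)},
\]
and likewise for $\theta'$.

Otherwise $\ell=n/16$. By \eqref{straight} with $N\leq r<2N$, the event $A_{\theta,z}$ is empty unless $z\in Q_\theta(Cn,Cn^{\xi+\ep})$. The same holds for $\theta'$, and counting pairs $(z,z')$ gives the bound.
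\end{proof}

\subsection{Overlap at two times}
The link between overlap and variance in the next lemma is due to Chatterjee \cite{C14} and, for resampling dynamics, to Ahlberg, Deijfen and Sfragara \cite{ADS}. A version for two geodesics appears in \cite{Bh25}. We apply it conditionally, inside $\BB$.

Let $\theta,\theta'\in\Theta$, $\ell=\ell(\theta,\theta')$ and $0<t\leq1$. Let $O_{z,z'}$ be the number of bonds with an end in $Q_\theta(m,m^\xi)$ which are good for $\Gamma^{\theta,z}$ in $\tau^0$ and good for $\Gamma^{\theta',z'}$ in $\tau^t$. All such bonds lie in $\BB$.

\begin{lemma}\label{chaos}
For all $z,z'$,
\[
 EO_{z,z'}\leq C\min\Big(m,\frac{m^{2\chi+2\ep}}t\Big)P\big(\tau^0\in A_{\theta,z},\ \tau^t\in A_{\theta',z'}\big).
\]
\end{lemma}

\begin{proof}
Condition on the $\sigma$-field $\mG$ generated by $\tau^0$ and $\tau^t$ off $\BB$. By \eqref{angle}, each site of $Q_\theta(m,m^\xi)$ is within $m^\xi+2m\delta_\ell\leq3\ell^\xi$ of both $L_\theta$ and $L_{\theta'}$. So a.s.~$O_{z,z'}=0$ unless $\tau^0\in A_{\theta,z}$ and $\tau^t\in A_{\theta',z'}$. Assume that these two $\mG$-measurable events occur. By \eqref{lip}, $O_{z,z'}\leq Cm$. It remains to show $E(O_{z,z'}\mid\mG)\leq Cm^{2\chi+2\ep}/t$. For the rest of the proof all probabilities are conditional on $\mG$.

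Let $f$ be $T(z,z+v_\theta)$ as a function of the passage times in $\BB$, the others being those of $\tau^0$. Define $f'$ in the same way from $z'$, $\theta'$ and $\tau^t$. Take a dyadic $r\in[6m,12m)$. Since $\tau^0\in A_{\theta,z}$, there is a site $x\in B(0,3m)$ for which \eqref{sound} holds with $\FF=\BB^c$. The ball $B(x,r)$ contains $\BB$.

Compare two configurations on $\BB$ by rerouting the geodesic of one between its first and last visits to $B(x,r)$. The two values of $f$ differ by at most $Cr$. They differ by at most $2r^{\chi+\ep}$ if $(x,r)$ is regular in both configurations. The same reasoning applies to $f'$, so
\begin{equation}\label{condvar}
 \var f\leq Cm^{2\chi+2\ep},\qquad\var f'\leq Cm^{2\chi+2\ep}.
\end{equation}

For $e\in\BB$, replace the passage time of $e$ in both $\tau^0$ and $\tau^t$ with one independent sample $W$. As functions of $W$, $f$ and $f'$ equal $\min(W,\alpha_e)$ and $\min(W,\alpha'_e)$ up to additive constants. Here $\alpha_e,\alpha_e'$ depend only on the other bonds. Put
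\[
 I_e=E\,\cov_W\big(\min(W,\alpha_e),\min(W,\alpha_e')\big).
\]
Increasing functions of $W$ have nonnegative covariance, so the covariance here is always nonnegative. If $\alpha_e,\alpha_e'\geq a_0$, both functions are $\min(W,a_0)$ plus an increasing function. The covariance is then at least $\var(\min(W,a_0))>0$. A bond on the geodesic with passage time at least $a_0$ has $\alpha_e\geq a_0$, and likewise for $\alpha'_e$. Therefore $EO_{z,z'}\leq C\sum_{e\in\BB}I_e$.

Let $f=\sum_{S\subset\BB}f_S$ and $f'=\sum_{S\subset\BB}f'_S$ be the orthogonal (Hoeffding) decompositions. Each bond keeps its passage time from time $0$ to time $t$ with probability $e^{-t}$, and otherwise receives an independent one. Hence $I_e=\sum_{S\ni e}e^{-t(|S|-1)}E(f_Sf_S')$. Since $je^{-t(j-1)}\leq1/t$ for all $j\geq1$, the Cauchy--Schwarz inequality gives
\[
 \sum_{e\in\BB}I_e\leq\frac1t\,(\var f\,\var f')^{1/2}.
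\]
Now apply \eqref{condvar}.
\end{proof}

\subsection{The second moment}
For a bond $e$ at the origin define the stationary process
\[
 X_n(t)=\frac1n\int_\Theta\sum_{z\in\ZZ^d}1\big\{e\text{ is a good bond of }\Gamma^{\theta,z}\text{ in }\tau^t\big\}\,d\theta.
\]
By translation invariance, the mean of the inner sum is the expected number of good bonds of $\Gamma^{\theta,0}$ parallel to $e$. So by Proposition \ref{first} we can choose $e$, depending on $n$, such that
\begin{equation}\label{mom1}
 EX_n(t)\geq c>0.
\end{equation}
Good bonds lie in the middle third of their geodesic, so
\begin{equation}\label{support}
 X_n(t)>0\implies t\in\mT_{n/8}.
\end{equation}

\begin{proposition}\label{second}
For all large dyadic $n$ and all $0<t\leq1$,
\[
 E\big(X_n(0)X_n(t)\big)\leq C\sum_{\ell\leq n,\ \ell\text{ dyadic}}\ell^{(d-1)\chi+2d\eta}\min\Big(1,\frac{\ell^{2\chi-1}}t\Big).
\]
\end{proposition}

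\begin{proof}
Fix $\theta,\theta'$ and let $\ell=\ell(\theta,\theta')$. Put
\[
 \Psi(\theta,\theta')=\frac1{n^2}\sum_{z,z'}P\big(e\text{ is good for }\Gamma^{\theta,z}\text{ in }\tau^0\text{ and for }\Gamma^{\theta',z'}\text{ in }\tau^t\big).
\]
This is unchanged if $e$ is translated. Average over the translates of $e$ by the sites of $Q_\theta(m,m^\xi)$, of which there are at least $cm^{1+(d-1)\xi}$. Lemmas \ref{decouple} and \ref{chaos} give
\begin{align*}
 \Psi(\theta,\theta')&\leq Cm^{-1-(d-1)\xi}\min\Big(m,\frac{m^{2\chi+2\ep}}t\Big)\ell^{2(d-1)(\xi+\ep)}\\
 &\leq C\ell^{(d-1)\xi+(d+1)\eta}\min\Big(1,\frac{\ell^{2\chi-1}}t\Big),
\end{align*}
where we used $m=\ell^{1-\eta}$ and $2d\ep\leq\eta$. By \eqref{angle}, the set of pairs $(\theta,\theta')$ with a given value of $\ell$ has measure at most $C\ell^{(d-1)(\xi-1+\eta)}$. Integrating $\Psi$ and using $2\xi-1=\chi$ completes the proof.
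\end{proof}

\section{Existence of bigeodesics--proof}\label{final}

\subsection{Proof of Theorem \ref{finite}.}
For $0<s\leq1$ we have $\int_0^1\min(1,s/t)\,dt=s(1+\log(1/s))$. So Proposition \ref{second} gives
\[
 E\Big(\int_0^1X_n(t)\,dt\Big)^2\leq C\sum_{\ell\leq n,\ \ell\text{ dyadic}}\ell^{(d+1)\chi-1+3d\eta}.
\]
If $\chi<1/(d+1)$ and $\eta$ is small, this is bounded in $n$. If $\chi\geq1/(d+1)$, it is at most $Cn^{(d+1)\chi-1+3d\eta}$. By \eqref{mom1}, \eqref{support} and the Cauchy--Schwarz inequality, $P(\mT_{n/8}\cap[0,1]\neq\emptyset)$ is at least a constant times the reciprocal of this bound. The sets $\mT_n$ decrease in $n$ and $\eta$ is arbitrarily small, so the theorem follows. \qed

\subsection{Proof of Theorem \ref{main}.}
We use the energy method, as in \cite{SS}. Take $\eta$ so small that
\[
 \gamma:=\frac{(d-1)\chi+2d\eta}{1-2\chi}<1.
\]
The terms of the sum in Proposition \ref{second} increase geometrically up to $\ell=t^{-1/(1-2\chi)}$ and decrease geometrically afterwards. Hence, uniformly in $n$,
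\begin{equation}\label{twotime}
 E\big(X_n(s)X_n(t)\big)\leq C|t-s|^{-\gamma},\qquad0<|t-s|\leq1.
\end{equation}

Fix $0<\beta<1-\gamma$ and a compact interval $I$ of length in $(0,1]$. Constants may now depend on both. Let $\nu_n$ be the measure $X_n(t)\,dt$ on $I$, with energy
\[
 \mathcal E(\nu_n)=\iint|t-s|^{-\beta}\,\nu_n(ds)\,\nu_n(dt)\geq\nu_n(I)^2.
\]
By \eqref{mom1} and \eqref{twotime}, $E\nu_n(I)\geq c$ and $E\mathcal E(\nu_n)\leq C$. The Paley--Zygmund and Markov inequalities then give $c',C'>0$ such that
\[
 P\big(\nu_n(I)\geq c',\ \mathcal E(\nu_n)\leq C'\big)\geq c'\quad\text{for all large dyadic }n.
\]
Let $F$ be the event that these two bounds hold for infinitely many $n$. Then $P(F)\geq c'$.

On $F$, a subsequence of $(\nu_n)$ converges weakly to a nonzero measure $\nu$. By lower semicontinuity $\mathcal E(\nu)<\infty$, so $\nu$ has no atoms. By \eqref{support}, $\nu$ is supported in the closure of every $\mT_j$. Whether $t\in\mT_j$ depends on finitely many bonds, so the boundary of $\mT_j$ consists of times at which a clock rings. These form a countable set. Hence $\nu$ is carried by $I\cap\bigcap_j\mT_j$, and by Frostman's energy criterion this set has Hausdorff dimension at least $\beta$.

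If $t\in\bigcap_j\mT_j$, then for every $j$ there is a geodesic $(x_{-j},\dots,x_j)$ in $\tau^t$ with $x_0=0$. Since $\ZZ^d$ is locally finite, a diagonal argument gives a bigeodesic. Thus $\dim_H(\mT\cap I)\geq\beta$ on $F$.

The trajectories $t\mapsto\tau_e^t$ are iid over bonds, so their law is ergodic under lattice translations. Therefore a.s.~some translate of $F$ occurs. Translations do not change $\mT$, so $\dim_H(\mT\cap I)\geq\beta$ a.s. Finally let $\eta\to0$ and $\beta\to1-\gamma$ along sequences, and let $I$ range over intervals with rational endpoints. Since
\[
 1-\frac{(d-1)\chi}{1-2\chi}=\frac{1-(d+1)\chi}{1-2\chi},
\]
this proves \eqref{dimbd}. \qed

\appendix
\section{Table of notation}\label{notation}

\begin{center}
\begin{tabular}{lll}
$\mT$, $\mT_n$ & Times with a bigeodesic; with a long geodesic through $0$ & \S\ref{intro}\\
$\chi$, $\xi$ & Fluctuation and wandering exponents & \S\S\ref{intro}, \ref{outl}\\
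$K$ & Bound on geodesic length per unit distance & \eqref{lip}\\
$\Theta$, $L_\theta$ & Curved directions; line in direction $\theta$ & \S\ref{geom}\\
$\varphi_\theta$, $T_\theta$ & $g$ and $T$ with the linear part removed & \S\ref{geom}\\
$\eta$, $\zeta$, $\ep$ & Small parameters, in decreasing order & \eqref{params}\\
$T^\Gamma$ & Passage time avoiding the bonds of $\Gamma$ & \S\ref{ties}\\
$m_\ell$, $\delta_\ell$ & Inner radius and cone angle on scale $\ell$ & \S\ref{goodsec}\\
$\BB$, $\KK_\theta$ & Bonds in the inner ball; in the cone & \S\ref{goodsec}\\
$\Gamma^{\theta,z}$ & Geodesic from $z$ to a site nearest $z+n\theta$ & \S\ref{goodsec}\\
$\ell(\theta,\theta')$ & Scale on which two directions separate & \S\ref{two}
\end{tabular}
\end{center}

\end{document}
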